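\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Thu}{\operatorname{Th}^{\mathrm{hu}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{An Elimination Rule for Positive Definability Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segel proved that the type spaces of an irreducible h-universal theory, viewed in the language of definability patterns, have a common h-universal theory, are universal for it, and admit a weak form of quantifier elimination. They therefore share a retract, the core. We give a short proof of this theorem, including its versions for the language with restriction maps. The proof rests on one explicit rule for eliminating existential quantifiers, which does not depend on the theory.
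\end{abstract}

\maketitle

\section{Introduction}

Hrushovski \cite{Hru} showed that the type spaces of a first order theory, equipped with relations that record partial definitions of types, all retract onto a single structure, the core of the theory. Segel \cite{Seg} carried this over to positive logic. There one starts from an h-universal theory $T$, lets $M$ range over its positively closed (pc) models, and takes $S(M)$ to be the space of maximal positive types over $M$. This is a structure for a relational language $\LL$, and also for its expansion $\LL_\pi$ by the maps restricting a type to a subtuple. Write $\TT$ and $\TT_\pi$ for the sets of h-universal sentences of $\LL$ and of $\LL_\pi$ that hold in some $S(M)$. We reprove the main results of \cite{Seg}, which are as follows.

\begin{thm}[Segel]\label{thm:main}
Let $T$ be an irreducible h-universal theory.
\begin{enumerate}
\item \textbf{Common Theory:} Every $S(M)$ has h-universal $\LL$-theory $\TT$. Its h-universal $\LL_\pi$-theory is $\TT_\pi$ if $M$ is sufficiently saturated or $T$ is semi-Hausdorff.
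\item \textbf{Universality:} Every model of $\TT$ has a homomorphism to every $S(M)$. If $T$ is thick, so does every model of $\TT_\pi$.
\item \textbf{Robinson:} The subsets of $S(M)$ defined by sets of atomic $\LL$-formulas are closed under projection, uniformly in $M$, and $\TT$ is strongly Robinson. If $T$ is Hausdorff, the same holds for $\LL_\pi$ and $\TT_\pi$.
\item \textbf{Core:} $\TT$ has a unique universal pc model $\JJ$. It is a retract of every $S(M)$, it is compact and homogeneous for atomic types, and $\Aut(\JJ)$ is compact. If $T$ is thick, $\TT_\pi$ has a unique universal pc model $\JJ_\pi$, which is a retract of every $S(M)$ satisfying $\TT_\pi$.\footnote{In \cite{Seg}, $\JJ_\pi$ is said to embed in every type space. It always has a homomorphism to $S(M)$, but Example \ref{ex:interval} shows that it need not embed when $S(M)\not\models\TT_\pi$.} If $T$ is Hausdorff, $\JJ$ is the reduct of $\JJ_\pi$. If $T$ is bounded with universal pc model $U$, then $\JJ_\pi\cong S(U)$ and $\Aut(\JJ_\pi)\cong\Aut(U)$.
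\end{enumerate}
\end{thm}

The idea is this. Read on realizations of types, an atomic formula of $\LL$ says that a certain disjunction holds for all parameters $c$ in a positively definable subset of $M$. Suppose that $v$ is given and we seek $z$ meeting a family of such conditions $\varphi(z,c)\vee\chi(v,c)$. Then $z$ must satisfy $\varphi(z,c)$ wherever $\chi(v,c)$ fails. By compactness this is possible exactly when
\[
\Bigl(\exists z\bigwedge_{j<k}\varphi_j(z,c_j)\Bigr)\vee\bigvee_{j<k}\chi_j(v,c_j)
\]
holds for every finite list of conditions and parameters. This is again a condition of the original kind, which gives (3). If there is no $v$, it is an inclusion between two positively definable subsets of $M$. Such inclusions do not depend on $M$, which gives (1). One more use of compactness gives (2).

In \cite[Lemma 3.18]{Seg} the same set of requirements on $z$ is considered, but its inconsistency is described through auxiliary formulas that $T$ proves incompatible with $\bigwedge_j\varphi_j$. That description depends on $T$. It is worked out one quantifier at a time, after atomic formulas have been put in normal form, and then again for (1), once for each language \cite[Theorem 3.19]{Seg}. Keeping the formula $\exists z\bigwedge_j\varphi_j$ itself removes all of these steps. We also do without the topology on $S(M)$, which is used there for (2), and without the result of Dobrowolski and Kamsma on Lascar distance over saturated models \cite[Lemma 2.20]{DK}, which is quoted there for thick theories. Beyond the basic facts on pc models, our proof quotes only the extraction of indiscernible sequences, and only in the thick case.

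Several ingredients come from elsewhere. The displayed rule has the shape of propositional variable elimination \cite{DP}. Our proof of (2) is the compactness argument that Segel uses for $\LL_\pi$, run for both languages at once. Lemma \ref{lem:thick} keeps from \cite{DK} the idea of comparing two tuples through a common neighbour. Proposition \ref{prop:core} is classical and goes back to Taylor's work on atomic compact structures \cite{Tay} (see also \cite[Section 2]{Hru}); we include a short proof. For first order theories, Simon \cite{Sim} and Krupi\'nski and Portillo \cite{KP} give other presentations of Hrushovski's construction, working inside a type space.

At the end we recover Segel's application to Ellis groups (Corollary \ref{cor:ellis}). We do not treat the variant for non-maximal types in \cite[Section 4]{Seg}.

\section{Positive Logic --- Background}

\subsection{pc Models}

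Languages may be many-sorted, and sorts are nonempty.

\begin{defn}
A formula is \textbf{positive} if it is built from atomic formulas, $\top$ and $\bot$ by $\wedge$, $\vee$ and $\exists$. It is then equivalent to a finite disjunction of \textbf{pp} formulas, that is, existentially quantified conjunctions of atomic formulas. An \textbf{h-universal} (hu) sentence is the negation of a positive sentence, and $\Thu(A)$ is the set of hu sentences true in $A$.

Homomorphisms preserve positive formulas, and so pull back hu sentences. A homomorphism that also reflects positive formulas is an \textbf{immersion}; in particular it is an embedding. A structure is \textbf{positively $\kappa$-saturated} if it realizes every finitely satisfiable set of positive formulas with fewer than $\kappa$ parameters and variables.

A model of an hu theory is \textbf{pc} if all its homomorphisms to models of the theory are immersions. The theory is \textbf{irreducible} if it is equivalent to some $\Thu(A)$. It is \textbf{strongly Robinson} if every set of positive formulas is equivalent, uniformly in all pc models, to a set of quantifier-free positive formulas.
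\end{defn}

\begin{fact}[see \cite{BP} or {\cite[Section 2]{DK}}]\label{fact:pc}
Let $T$ be an hu theory in a language $L$.
\begin{enumerate}
\item Every model of $T$ has a homomorphism to a pc model. The union of a chain of pc models is pc.
\item If a positive formula $\varphi$ fails at a tuple $a$ of a pc model, then $a$ satisfies a positive $\psi$ with $T\models\neg\exists x(\varphi\wedge\psi)$.
\item Suppose $T$ is irreducible and $\kappa>|L|+\aleph_0$. Then positively $\kappa$-saturated pc models exist. Every pc model of size less than $\kappa$ immerses in any one of them, and each of their subsets of size less than $\kappa$ lies in a pc submodel of size less than $\kappa$.
\end{enumerate}
\end{fact}

From now on $T$ is irreducible. As usual we work in a positively $\kappa$-saturated pc model $\C$, where $\kappa$ exceeds all cardinals under discussion. The letters $M,N$ denote small pc submodels of $\C$, that is, ones of size less than $\kappa$. We write $\tp(a/M)$ for the set of positive formulas over $M$ true of $a$, and $a\equiv_M b$ for $\tp(a/M)=\tp(b/M)$. We omit $M$ when there are no parameters. A set is \textbf{type-definable} over $M$ if it is defined by a set of positive formulas over $M$. By saturation, such sets are closed under projection.

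The following standard observation is the source of all independence from $M$.

\begin{lem}\label{lem:inclusion}
For positive $\alpha(y),\beta(y)$ without parameters, $\alpha(M)\subseteq\beta(M)$ iff $\alpha(\C)\subseteq\beta(\C)$.
\end{lem}

\begin{proof}
An inclusion in $\C$ passes to $M$, since $M$ is immersed in $\C$. If $c\in\alpha(\C)\setminus\beta(\C)$, then $c$ satisfies a positive $\psi$ incompatible with $\beta$. The sentence $\exists y(\alpha\wedge\psi)$ then holds in $M$, and a witness lies in $\alpha(M)\setminus\beta(M)$.
\end{proof}

\subsection{Universal Models}

Call a model of an hu theory \textbf{universal} if every model of the theory has a homomorphism to it.

\begin{prop}\label{prop:core}
An hu theory $T'$ with a universal model $S$ has a universal pc model $J$ with the following properties.
\begin{enumerate}
\item Every homomorphism from $J$ to a model of $T'$ has a left inverse, and every homomorphism from $J$ to a pc model is an isomorphism. In particular $\End(J)=\Aut(J)$.
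\item A universal model is isomorphic to $J$ if it is pc, or if all its endomorphisms are automorphisms.
\item $J$ is compact: it realizes every finitely satisfiable set of positive formulas over $J$, in any number of variables.
\item If every positive formula true of $a$ in $J$ is true of $b$, then an automorphism sends $a$ to $b$.
\item $\Aut(J)$ is compact in the topology with basic closed sets $\{g\mid J\models\varphi(a,g(b))\}$, where $\varphi$ is positive and $a,b$ are tuples of $J$.
\end{enumerate}
\end{prop}

\begin{proof}
Every pc model embeds in $S$, so has at most $|S|$ elements. Starting from any pc model, pass to proper pc extensions for as long as possible, taking unions at limit stages. This stops at a pc model $J$ with no proper pc extension.

(1) A homomorphism from $J$ to a pc model is an embedding, hence an isomorphism. Given $h\colon J\to A\models T'$, choose a homomorphism $g$ from $A$ to a pc model. Then $(gh)^{-1}g$ is a left inverse of $h$. Taking $A=S$ gives a homomorphism $S\to J$, so $J$ is universal.

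(2) If $J'$ is universal, choose $f\colon J\to J'$ and $g\colon J'\to J$. By (1), $f$ has a left inverse, and is an isomorphism if $J'$ is pc. If instead $fg$ is an automorphism, then $f$ also has a right inverse.

(3) Realize the set in an elementary extension of $J$, and apply a left inverse of the inclusion.

(4), (5) By (1), the automorphisms of $J$ are the realizations in $J$ of its atomic diagram, written in variables $(v_e)_{e\in J}$. Under the hypothesis of (4), this diagram is finitely satisfiable together with $v_a=b$. The basic closed sets in (5) are given by the positive formulas $\varphi(a,v_b)$. So both claims follow from (3).
\end{proof}

\subsection{Equality of Types}

\begin{defn}
A sequence $(a_n)_{n<\omega}$ is \textbf{indiscernible} (over $M$) if any two increasing subtuples of the same length have the same type (over $M$). With $x$ ranging over finite tuples, we say that $T$ is:
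\begin{itemize}
\item \textbf{Hausdorff} if for all $a\not\equiv b$ in $\C^x$ there are positive $\varphi,\psi$ such that $\C\models\forall x(\varphi\vee\psi)$, while $\varphi(a)$ and $\psi(b)$ both fail;
\item \textbf{semi-Hausdorff} if $x\equiv x'$ is type-definable over $\emptyset$;
\item \textbf{thick} if the set of indiscernible sequences in $\C^x$ is type-definable over $\emptyset$;
\item \textbf{bounded} if its pc models have bounded size.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:classes}
If $T$ is Hausdorff, then $x\equiv x'$ is defined by the formulas $\varphi(x)\vee\psi(x')$ with $\C\models\forall x(\varphi\vee\psi)$. Indeed, if $a\equiv b$ and $\varphi(a)$ fails, then $\psi(a)$ and hence $\psi(b)$ hold; the converse is the definition. So Hausdorff theories are semi-Hausdorff. These in turn are thick, since indiscernibility is a conjunction of equalities of types.

Bounded theories are thick because their indiscernible sequences are constant. Otherwise a positive formula incompatible with equality would hold of all increasing pairs, and saturation would give a sequence of distinct tuples longer than the bound.
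\end{rem}

The next fact is the usual consequence of the Erd\H{o}s--Rado theorem, and holds for every $T$.

\begin{fact}[{\cite[Lemma 1.2]{Ben}; see also \cite[Lemma 2.17]{DK}}]\label{fact:extract}
There is a cardinal $\lambda$, depending only on $|M|+|L|$, such that for every sequence $(c_i)_{i<\lambda}$ in $\C^x$ there are an $M$-indiscernible sequence $(b_n)_{n<\omega}$ and $i<j<\lambda$ with $b_0b_1\equiv_M c_ic_j$.
\end{fact}

\begin{lem}\label{lem:thick}
Let $T$ be thick. For every $M$ there are $N\supseteq M$ and, for each finite $x$, a set $\Omega(x,x')$ of positive formulas over $M$ such that
\[
a\equiv_N b\ \Longrightarrow\ \Omega(a,b)\ \Longrightarrow\ a\equiv_M b.
\]
\end{lem}

\begin{proof}
Write $cRa$ if $c,a$ are the first two terms of an $M$-indiscernible sequence. A sequence $(a_n)$ is $M$-indiscernible iff $(a_nm)$ is indiscernible for each finite $m$ from $M$. Hence $R$ is type-definable over $M$, and so is the relation $\exists c\,(cRa\wedge cRb)$. Let $\Omega$ define the latter. It implies $a\equiv_M b$.

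Choose $c_0,c_1,\dots\in\C^x$ for as long as possible so that $c_iRc_j$ fails whenever $i<j$. By Fact \ref{fact:extract} this stops before $\lambda$, and then every $a\in\C^x$ satisfies $c_iRa$ for some $i$. Let $N$ contain $M$ and all the $c_i$, for all $x$. If $a\equiv_N b$ and $c_iRa$, then $c_iRb$, so $\Omega(a,b)$ holds.
\end{proof}

\section{Patterns on Positive Type Spaces}

\subsection{Definitions and Translation}

\begin{defn}
For a finite tuple $x$, let $S_x(M)$ be the set of maximal sets of positive formulas in $x$ over $M$ that are finitely satisfiable in $M$. By Fact \ref{fact:pc}(2) and saturation,
\[
S_x(M)=\{\tp(a/M)\mid a\in\C^x\}.
\]
These are the sorts of $S(M)$, with $x$ taken up to renaming of variables. For positive formulas $\varphi_i(x_i,y)$, $i<n$, and $\alpha(y)$, all without parameters, $\LL$ has a relation symbol interpreted by
\[
\DD_{\varphi_0,\dots,\varphi_{n-1};\alpha}(p_0,\dots,p_{n-1})
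\iff\text{for each }c\in\alpha(M)\text{ there is }i<n\text{ with }\varphi_i(x_i,c)\in p_i.
\]
The language $\LL_\pi$ adds the restriction maps $\pi_{x,x'}\colon S_x(M)\to S_{x'}(M)$ for subtuples $x'$ of $x$. We let $\TT$ and $\TT_\pi$ be the unions of the theories $\Thu(S(M))$ over all pc models $M$, in $\LL$ and in $\LL_\pi$ respectively.
\end{defn}

We translate atomic formulas into conditions on tuples of $\C$. Give each variable $\zeta$ of sort $S_x$ its own copy $x_\zeta$ of $x$, called its \textbf{block}. An $\LL_\pi$-term $t$ in $\zeta$ picks out a subtuple $x_t$ of $x_\zeta$.

\begin{defn}
A \textbf{pattern} in the variables $v$ is a pair $(\theta(v,y);\alpha(y))$ of positive formulas without parameters, where $y$ is finite. A tuple $a$ \textbf{satisfies it over $M$} if $\theta(a,c)$ holds for all $c\in\alpha(M)$. When $v$ consists of blocks, the pattern is \textbf{split} if $\theta$ is a disjunction of positive formulas each of which involves, apart from $y$, at most one block.
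\end{defn}

\begin{lem}\label{lem:translation}
Assign to each variable $\zeta$ a type $\tp(a_\zeta/M)$.
\begin{enumerate}
\item $\DD_{\varphi_0,\dots,\varphi_{n-1};\alpha}(t_0,\dots,t_{n-1})$ holds iff $(a_\zeta)_\zeta$ satisfies the split pattern $\bigl(\bigvee_i\varphi_i(x_{t_i},y);\alpha\bigr)$ over $M$. Conversely, every split pattern in a nonempty set of blocks comes in this way from an atomic $\LL$-formula.
\item $t=t'$ holds iff $a_t\equiv_M a_{t'}$. If $T$ is semi-Hausdorff, this is expressed by a set of patterns independent of $M$. If $T$ is Hausdorff, these can be taken to be split.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This restates the definition. For the converse, assign a disjunct that involves no block to any one of the blocks. An atomic formula may repeat its variables.

(2) We have $a_t\equiv_M a_{t'}$ iff $a_tc\equiv a_{t'}c$ for all finite $c$ from $M$. So use the patterns $(\omega(x_ty,x_{t'}y);\top)$, where $y$ ranges over finite tuples and $\omega$ over the formulas defining equality of types. If $T$ is Hausdorff, the formulas of Remark \ref{rem:classes} give split patterns.
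\end{proof}

\subsection{Elimination and the Robinson Property}

\begin{lem}[Elimination]\label{lem:elim}
Let $v,z$ be disjoint, possibly infinite, tuples of variables. Let $\Gamma$ be a set of patterns of the form $(\varphi(z,y)\vee\chi(v,y);\alpha(y))$. Let $\Gamma^*$ consist of the patterns
\[
\Bigl(\bigl(\exists z\bigwedge_{j<k}\varphi_j(z,y_j)\bigr)\vee\bigvee_{j<k}\chi_j(v,y_j)\ ;\ \bigwedge_{j<k}\alpha_j(y_j)\Bigr),
\]
where $(\varphi_j\vee\chi_j;\alpha_j)_{j<k}$ is a finite list from $\Gamma$, possibly with repetitions, and the $y_j$ are renamed to be disjoint.\footnote{The quantifier binds only the finitely many variables of $z$ that occur.} Then for every $M$ and every $a\in\C^v$,
\[
\text{some $(a,b)$ satisfies $\Gamma$ over $M$}\iff\text{$a$ satisfies $\Gamma^*$ over $M$}.
\]
\end{lem}

\begin{proof}
Let $\Sigma(z)$ consist of the formulas $\varphi(z,c)$ such that $(\varphi\vee\chi;\alpha)\in\Gamma$, $c\in\alpha(M)$, and $\chi(a,c)$ fails. The left side says that $\Sigma$ is realized in $\C$. The right side says that $\Sigma$ is finitely satisfiable in $\C$. These are equivalent by saturation.
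\end{proof}

\begin{thm}\label{thm:robinson}
Let $\Phi(\bar\xi,\bar\eta)$ be a set of atomic $\LL$-formulas, with $\bar\xi$ nonempty. There is a set $\Psi(\bar\xi)$ of atomic $\LL$-formulas that is equivalent to $\exists\bar\eta\,\Phi$ in every $S(M)$. If $T$ is Hausdorff, $\Phi$ may consist of atomic $\LL_\pi$-formulas.
\end{thm}

\begin{proof}
For $\LL$, first remove the equations from $\Phi$ by identifying variables. Keep a representative from $\bar\xi$ whenever possible, and put the resulting equations between members of $\bar\xi$ into $\Psi$. In either case, Lemma \ref{lem:translation} now turns $\Phi$ into a set $\Gamma$ of split patterns.

Let $v$ consist of the blocks of $\bar\xi$, and $z$ of the blocks of $\bar\eta$. Sorting the disjuncts of each pattern puts it in the form $(\varphi(z,y)\vee\chi(v,y);\alpha)$, where each disjunct of $\chi$ involves at most one block. The patterns of $\Gamma^*$ are then split, since the new disjunct $\exists z\bigwedge_j\varphi_j$ involves no block at all. So they translate back into atomic $\LL$-formulas in $\bar\xi$, and Lemma \ref{lem:elim} gives the equivalence.
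\end{proof}

\subsection{Common Theory}

\begin{thm}\label{thm:common}
In $\LL$ we have $\Thu(S(M))=\TT$ for every $M$. In $\LL_\pi$ we have $\Thu(S(M))=\TT_\pi$ for every sufficiently saturated $M$, and for every $M$ if $T$ is semi-Hausdorff.
\end{thm}

\begin{proof}
Consider first $\LL$, or $\LL_\pi$ with $T$ semi-Hausdorff. It suffices to show that the truth in $S(M)$ of a pp sentence $\exists\bar\eta\,\Phi$ does not depend on $M$. For $\LL$, remove the equations as above. Translate $\Phi$ into patterns, and apply Lemma \ref{lem:elim} with $v$ empty and $\chi=\bot$. The sentence becomes a family of inclusions $\alpha(M)\subseteq\beta(M)$, where $\alpha=\bigwedge_j\alpha_j$ and $\beta=\exists z\bigwedge_j\varphi_j$. By Lemma \ref{lem:inclusion}, these do not depend on $M$.

For general $T$, choose for each sentence of $\TT_\pi$ a pc model $M_0$ such that $S(M_0)$ satisfies it. A sufficiently saturated $M$ contains a copy of each $M_0$. Restriction of parameters $S(M)\to S(M_0)$ is an $\LL_\pi$-homomorphism, so it pulls the sentence back to $S(M)$.
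\end{proof}

\subsection{Universality}

\begin{thm}\label{thm:universal}
Every model $A$ of $\TT$ has a homomorphism to every $S(M)$. If $T$ is thick, the same holds for models of $\TT_\pi$.
\end{thm}

\begin{proof}
Treat the elements of $A$ as variables. Let $\Phi$ consist of the relations $\DD(\bar e)$ true in $A$ and, for $\LL_\pi$, the equations $\pi(e)=e'$ true in $A$. A homomorphism $A\to S(M)$ is a solution of $\Phi$ in $S(M)$. For $\LL$ put $N=M$. For $\LL_\pi$ take $N$ and $\Omega$ from Lemma \ref{lem:thick}.

Form a set $\Sigma$ of positive formulas over $M$ as follows. For each relation in $\Phi$, with pattern $(\theta;\alpha)$, include the formulas $\theta(\,\cdot\,,c)$ for $c\in\alpha(M)$. For each equation $t=t'$ in $\Phi$, include $\Omega(x_t,x_{t'})$. If $(a_e)_{e\in A}$ realizes $\Sigma$, then $e\mapsto\tp(a_e/M)$ solves $\Phi$, because $\Omega$ implies $\equiv_M$.

It remains to see that $\Sigma$ is finitely satisfiable. A finite $\Phi_0\subseteq\Phi$ has a solution in $A$. Since $A\models\Thu(S(N))$, it has one in $S(N)$. Realize the types of this solution in $\C$. The resulting tuples satisfy all formulas of $\Sigma$ that come from $\Phi_0$, because $\alpha(M)\subseteq\alpha(N)$ and $\equiv_N$ implies $\Omega$.
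\end{proof}

\subsection{The Core}

By Theorems \ref{thm:common} and \ref{thm:universal}, every $S(M)$ is a universal model of $\TT$. If $T$ is thick, every $S(M)$ satisfying $\TT_\pi$ is a universal model of $\TT_\pi$, and such $M$ exist. Proposition \ref{prop:core} therefore provides the \textbf{cores} $\JJ$ and $\JJ_\pi$, with all the properties listed there. By part (1) of that proposition, each core is a retract of each of these universal models. The next three corollaries complete the proof of Theorem \ref{thm:main}.

\begin{cor}
$\TT$ is strongly Robinson, and tuples of $\JJ$ with the same atomic type are conjugate under $\Aut(\JJ)$. If $T$ is Hausdorff, the same holds for $\TT_\pi$ and $\JJ_\pi$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:robinson}, each pp formula is equivalent in $S(M)$ to a set of atomic formulas. By distributivity, each positive formula is equivalent to a set of quantifier-free positive formulas. These equivalences pass to every pc model, since it immerses in $S(M)$. In particular, atomic types in the core determine positive types, so Proposition \ref{prop:core}(4) applies.
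\end{proof}

\begin{cor}
If $T$ is Hausdorff, then $\JJ$ is the reduct of $\JJ_\pi$ to $\LL$.
\end{cor}

\begin{proof}
View $\JJ$ inside $S(M)$, as the image of a retraction $r$. By Lemma \ref{lem:translation}, the graph of each $\pi$ is defined by a set of atomic $\LL$-formulas, so $r$ commutes with $\pi$. Thus $\JJ$ is an $\LL_\pi$-retract of $S(M)$, and hence a universal model of $\TT_\pi$. Its $\LL_\pi$-endomorphisms are $\LL$-automorphisms commuting with the maps $\pi$, so they are $\LL_\pi$-automorphisms. Apply Proposition \ref{prop:core}(2).
\end{proof}

If $T$ is bounded, then $\C$ is itself small, and it is the universal pc model $U$ of $T$.

\begin{cor}\label{cor:bounded}
If $T$ is bounded, then $\JJ_\pi\cong S(U)$ and $\Aut(\JJ_\pi)\cong\Aut(U)$.
\end{cor}

\begin{proof}
Identify $S_x(U)$ with $U^x$, so that the maps $\pi$ become coordinate projections. An $\LL_\pi$-endomorphism then acts coordinatewise by a map $\sigma\colon U\to U$. It preserves each $\DD_{\varphi;\top}$, so $\sigma\in\End(U)=\Aut(U)$. Conversely, each automorphism of $U$ induces one of $S(U)$. Thus $\End(S(U))=\Aut(S(U))\cong\Aut(U)$. Since $S(U)$ is a universal model of $\TT_\pi$, Proposition \ref{prop:core}(2) applies.
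\end{proof}

\subsection{Type-Definable Patterns and Ellis Groups}

Give $S_x(M)$ the topology with basic open sets $\{p\mid\varphi(x,c)\notin p\}$, for $\varphi$ positive. Let $E$ be the pointwise closure of $\Aut(M)$ among the sort-preserving maps $S(M)\to S(M)$. The \textbf{Ellis group} of $M$ is $uEu$, where $u$ is an idempotent in a minimal left ideal of $E$. As in any semigroup, its isomorphism type does not depend on $u$. Call $M$ \textbf{$\aleph_0$-homogeneous} if finite tuples of the same type are conjugate under $\Aut(M)$.

The following is \cite[Corollary 3.47]{Seg}. The argument is the one used there and in \cite[Appendix A]{Hru}, and the first order result is due to \cite{KNS}.

\begin{cor}\label{cor:ellis}
All positively $\aleph_0$-saturated, $\aleph_0$-homogeneous pc models of $T$ have isomorphic Ellis groups.
\end{cor}

\begin{proof}
Consider only such models, and enlarge $\LL$ by allowing $\alpha(y)$ to be any set of positive formulas in the finite tuple $y$. Lemma \ref{lem:inclusion} still holds, because $M$ realizes the type over $\emptyset$ of every finite tuple of $\C$. Lemma \ref{lem:elim} and the $\LL$-cases of Theorems \ref{thm:common} and \ref{thm:universal} then hold with the same proofs. So one structure $J$, with $\End(J)=\Aut(J)$, is a retract of all the $S(M)$ in the enlarged language.

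A map $f$ lies in $E$ iff, whenever $\varphi_i(x_i,c)\notin f(p_i)$ for all $i<n$, some $\sigma\in\Aut(M)$ has $\varphi_i(x_i,\sigma^{-1}c)\notin p_i$ for all $i<n$. By homogeneity, such a $\sigma$ exists iff $\DD_{\bar\varphi;\tp(c)}(\bar p)$ fails. So $f\in E$ iff $f$ preserves all the relations $\DD_{\bar\varphi;\tp(c)}$. Every $\DD_{\bar\varphi;\alpha}$ is an intersection of these, so $E=\End(S(M))$.

Let $r\in E$ be a retraction onto $J$. Then $rEr\cong\End(J)$ is a group with identity $r$. For each $f\in E$ the element $rfr$ is invertible in this group, so $r\in Efr$. Hence $Er$ is a minimal left ideal, and the Ellis group is $rEr\cong\Aut(J)$.
\end{proof}

\subsection{An Example}

We end by showing that $\JJ_\pi$ need not embed in a type space that fails to satisfy $\TT_\pi$.

\begin{example}\label{ex:interval}
Take Segel's doubled interval $U=[0,1]\times2$. It has predicates $I_{a,b}=[a,b]\times2$ for rational $a\le b$, and the graph of the map exchanging the two copies. As computed in \cite[2.47--2.50]{Seg}, $\Thu(U)$ is bounded, $U$ is its universal pc model, and $Q=([0,1]\cap\mathbb{Q})\times2$ is a pc submodel. By Corollary \ref{cor:bounded}, $\JJ_\pi\cong S(U)$.

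Fix an irrational $r\in(0,1)$. The transposition of $(r,0)$ and $(r,1)$ is an automorphism fixing $Q$. So only one type over $Q$ satisfies $\DD_{I_{a,b};\top}$ for all $a<r<b$, whereas two types over $U$ do. Every homomorphism $\JJ_\pi\to S(Q)$ identifies these two.
\end{example}

\end{document}
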